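\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dif}[1]{^{\langle #1\rangle}}
\newcommand{\dm}[1]{\operatorname{s}^{\mathrm{diff}}_{#1}}
\newcommand{\pps}[1]{\operatorname{s}^{\mathrm{pp}}_{#1}}
\DeclareMathOperator{\frk}{freerank}
\DeclareMathOperator{\rank}{rank}
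\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Short Proofs for the Differential Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential signature of Brenner, Jeffries, and N\'u\~nez-Betancourt is a characteristic-free counterpart of the $F$-signature. We give short proofs that it is computed by the free ranks of the modules of principal parts, and that it shares the basic features of the $F$-signature.

We also recover its values on finite quotients, toric rings, determinantal rings, and quadrics. No theorem on lifting differential operators is needed: it is enough to restrict the symbol of an operator to a linear subspace or to a conic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

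\section{Introduction}

Let $(R,\m,\kk)$ be a reduced $F$-finite local ring of characteristic $p$ and dimension $d$. Its $F$-signature
\[
s(R)=\lim_{e\to\infty}\frac{\frk_R(R^{1/p^e})}{p^{ed}\,[\kk:\kk^{p^e}]}
\]
records the proportion of $R^{1/p^e}$ that is free. It goes back to Smith and Van den Bergh \cite{SVdB} and to Huneke and Leuschke \cite{HL}, and the limit exists by a theorem of Tucker \cite{Tuc}. It lies in $[0,1]$, equals $1$ exactly for regular rings \cite{HL}, and is positive exactly for strongly $F$-regular rings \cite{AL}. Exact values are scarce; see \cite{HMPT} for recent bounds on determinantal hypersurfaces.

Brenner, Jeffries, and N\'u\~nez-Betancourt \cite{BJNB} found a substitute that makes sense over any field $K$. Write $P^n$ for the $n$th module of principal parts of a $K$-algebra $R$, and $D^n$ for its differential operators of order at most $n$. With
\[
\m\dif{n}=\{f\in R \mid \delta(f)\in\m \text{ for all }\delta\in D^{n-1}\},
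\]
their differential signature and principal parts signature are
\[
\dm{K}(R)=\limsup_{n\to\infty}\frac{\lambda_R(R/\m\dif{n})}{n^d/d!},
\qquad
\pps{K}(R)=\limsup_{n\to\infty}\frac{\frk_R(P^n)}{\rank_R(P^n)}.
\]
No single statement of \cite{BJNB} is labeled as its main theorem. We collect the central results announced in its introduction in the two theorems below, and prove both. Sections~\ref{SecPP} and~\ref{SecPos} treat the first in the greater generality of the body of \cite{BJNB}.

\begin{theoremx}\label{A}
Let $K$ be a perfect field, and let $R$ be the local ring of a closed point on a reduced scheme of finite type over $K$. If $R$ is a domain, then
\[\dm{K}(R)=\pps{K}(R),\]
and the following hold.
\begin{itemize}
\item[(i)] $0\le \dm{K}(R)\le 1$. \textup{(Theorem~\ref{ThmEqual})}
\item[(ii)] For each $n\ge1$, $R$ is regular if and only if $P^n$ is free. In this case $\dm{K}(R)=1$. \textup{(Theorem~\ref{ThmReg})}
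\end{itemize}
Whether or not $R$ is a domain, positivity behaves as follows.
\begin{itemize}
\item[(iii-a)] Positive signature forces $R$ to be simple as a module over its differential operators. \textup{(Theorem~\ref{ThmSimple})}
\item[(iii-b)] For a standard graded Gorenstein isolated singularity with $d\ge2$ in characteristic zero, positive signature forces $a(R)<0$. \textup{(Theorem~\ref{ThmAinv})}
\item[(iii-c)] For $F$-pure rings, positive signature is equivalent to strong $F$-regularity. \textup{(Theorem~\ref{ThmFreg})}
\item[(iii-d)] A normal ring of dense $F$-pure type with finitely generated anticanonical algebra and positive signature is log terminal. \textup{(Theorem~\ref{ThmKLT})}
\item[(iii-e)] A direct summand of a regular ring of the same kind has positive signature. \textup{(Theorem~\ref{ThmSummand})}
\end{itemize}
\end{theoremx}

In the next theorem, invariant rings carry the grading of the ambient polynomial ring, and the variables of a quadric have degree two. We write $e(R)$ for the Hilbert--Samuel multiplicity.

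\begin{theoremx}\label{B}
For each of the following graded rings, $\m\dif{n}=R_{\ge n}$ for all $n$, and the signature is as stated. In \textup{(2)--(4)}, $K$ has characteristic zero.
\begin{enumerate}
\item The invariants of a finite linear group $G$ of invertible order without pseudoreflections: $1/|G|$. \textup{(Theorem~\ref{ThmFinite})}
\item The toric ring of a cone $\Gamma$ with primitive facet forms $\ell_i$: $d!$ times the volume of $\Gamma\cap\{\sum\ell_i\le1\}$. \textup{(Theorem~\ref{ThmToric})}
\item Singular generic, symmetric, and Pfaffian determinantal rings: $e(R)/2^d$. \textup{(Theorem~\ref{ThmDet})}
\item Nondegenerate quadrics of dimension $d\ge2$: $1/2^{d-1}$. \textup{(Theorem~\ref{ThmQuadric})}
\end{enumerate}
\end{theoremx}

The equality of the two signatures comes from one application of Nakayama's lemma to the \emph{ring} $P^n$. This replaces the Taylor expansion in \cite[Proposition~4.15]{BJNB} and the separate treatment of complete rings. For rational points, the underlying description of the fiber of $P^n$ is Grothendieck's \cite[16.4.12]{EGA}; see also \cite[Remark~4.16]{BJNB}.

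The proofs of (iii-c) and (iii-e) in \cite{BJNB} quote the theorems of Aberbach and Leuschke \cite{AL} and of H\"ubl \cite{Hub}. We use neither. For (iii-c) we adapt an argument of Polstra and Tucker \cite[Section~5]{PT}, replacing completion and the Cohen--Gabber theorem by an iteration familiar from the construction of test elements. For (iii-e), B\'ezout's theorem suffices. The use of splittings to produce operators is due to Smith \cite{Smi}.

The largest saving is in Theorem~\ref{B}. In \cite{BJNB}, parts (2) and (3) rest on the lifting theorems of Musson \cite{Mus} and of Levasseur and Stafford \cite{LS}. Part (4) rests on an inductive construction of operators and a vanishing theorem for symmetric powers of syzygy bundles. We observe that only an inequality between order and degree is needed, and we read it off the symbol. Studying symbols on the zero fiber of the moment map is an established method, found in the work of Schwarz \cite{Sch} and in the recent short proof of his lifting theorem for $2$-large quotients by Fu and Liu \cite{FL}. Here we need only one linear subspace of that fiber, so its global geometry plays no role.

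Parts (iii-b) and (iii-d) depend on substantial results of birational geometry, both here and in \cite{BJNB}. We include the deductions, following Mallory \cite{Mal} and \cite{BJNB} respectively, but claim no simplification of those inputs. We do not treat the applications in \cite{BJNB} to symbolic powers and Bernstein--Sato polynomials.

\section{Differential signature and principal parts}\label{SecPP}

In this section we compare the two signatures and characterize regularity.

\subsection{Differential operators}

\begin{setup}
Throughout, $(R,\m,\kk)$ is a Noetherian local ring of dimension $d$ with a subring $A$. We also allow $R$ to be $\mathbb N$-graded and finitely generated over a field $R_0=A$, with $\m=R_+$. As in \cite{BJNB}, a field $K=A$ is a \emph{pseudocoefficient field} if $R$ is essentially of finite type over $K$ and $\kk$ is finite and separable over $K$. For such $R$, regular and smooth over $K$ mean the same.
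\end{setup}

We recall some basic facts from \cite[\S16 and 17.12.4]{EGA}. Let $\Delta$ be the kernel of the multiplication $R\otimes_AR\to R$. The ring $P^n=(R\otimes_AR)/\Delta^{n+1}$ is an $R$-module through the left factor, and $\tau(f)=1\otimes f$ is a ring homomorphism $R\to P^n$. We have
\[
D^n=\{\phi\circ\tau \mid \phi\in\Hom_R(P^n,R)\},\qquad D=\textstyle\bigcup_n D^n.
\]
The formation of $P^n$ commutes with localization and base change. There is a surjection $\Sym^n\Omega_{R|A}\to\Delta^n/\Delta^{n+1}$. It is bijective where $R$ is smooth of relative dimension $d$, and there $P^n$ is locally free of rank $\binom{n+d}{d}$.

If $\delta=\phi\circ\tau$ has order exactly $n$, then $\phi$ is nonzero on $\Delta^n/\Delta^{n+1}$. It therefore defines a nonzero linear form
\[\sigma\colon\Sym^n\Omega_{R|A}\to R,\]
the \emph{symbol} of $\delta$. In the graded case, $D^n$ and $\m\dif{n}$ are graded, and the symbol of a homogeneous $\delta$ has the same degree as $\delta$, where $\deg df=\deg f$.

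The ideal $\m\dif{n}$ contains $\m^n$. An element $f$, homogeneous in the graded case, lies outside $\m\dif{n}$ exactly when $\delta(f)=1$ for some $\delta\in D^{n-1}$.

\subsection{Comparison of the two signatures}

\begin{lemma}\label{LemFiber}
If $\Omega_{\kk|A}=0$, then $\tau$ induces a surjection of rings
\[R/\m^{n+1}\longrightarrow P^n/\m P^n.\]
It is bijective if $A$ is a pseudocoefficient field.
\end{lemma}

\begin{proof}
Set $Q=P^n/\m P^n$. For $f\in\m$, the element $\tau(f)$ agrees in $Q$ with $1\otimes f-f\otimes1\in\Delta$. Hence $\tau(\m)^{n+1}=0$ in $Q$. The quotient $Q/\tau(\m)Q$ is the ring of principal parts of $\kk$ over $A$, which is $\kk$ because $\Omega_{\kk|A}=0$. Thus $Q=\tau(R)+\tau(\m)Q$, and iterating gives $Q=\tau(R)$.

If $A$ is a pseudocoefficient field, Hensel's lemma gives an $A$-algebra section $\iota\colon\kk\to R/\m^{n+1}$. The map $a\otimes f\mapsto\iota(a)f$ on $\kk\otimes_AR$ sends the image of $\Delta$ into $\m/\m^{n+1}$. It therefore factors through $Q$ and gives a left inverse.
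\end{proof}

\begin{proposition}\label{PropRank}
If $\Omega_{\kk|A}=0$, then $\lambda_R(R/\m\dif{n+1})=\frk_R(P^n)$.
\end{proposition}

\begin{proof}
Let $N$ consist of the elements of $P^n$ that every linear form sends into $\m$. It is an ideal containing $\m P^n$, and $\tau^{-1}(N)=\m\dif{n+1}$ by definition. By Lemma~\ref{LemFiber},
\[R/\m\dif{n+1}\cong P^n/N\]
as rings. The left factor provides this Artinian local ring with the coefficient field $\kk$, so its length is $\dim_\kk P^n/N$. This dimension bounds the rank of any free summand of $P^n$.

Write $P^n=R^{\oplus a}\oplus M$, where $M$ has no nonzero free summand, using graded summands in the graded case. Every linear form on $M$ has values in $\m$. Hence $N=\m^{\oplus a}\oplus M$ and $\dim_\kk P^n/N=a$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.18 and Proposition~4.23]{BJNB}}]\label{ThmEqual}
Let $R$ be a domain with pseudocoefficient field $K$, with $\Frac(R)$ separable over $K$. Then $\dm{K}(R)=\pps{K}(R)\in[0,1]$.
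\end{theorem}

\begin{proof}
Since $R$ is generically smooth, $\rank_R(P^n)=\binom{n+d}{d}\sim n^d/d!$. Apply Proposition~\ref{PropRank}, and note that the free rank is at most the rank.
\end{proof}

\begin{remark}
Proposition~\ref{PropRank} does not assume that $P^n$ is finitely generated. It therefore also gives the equality for complete rings with a coefficient field \cite[Theorem~4.22]{BJNB}, where $\pps{K}$ is defined with denominator $\binom{n+d}{d}$.
\end{remark}

\subsection{Regularity and convergence}

\begin{theorem}[{\cite[Theorem~10.2]{BJNB}}]\label{ThmReg}
Let $R$ be as in Theorem~\ref{ThmEqual}, and fix $n\ge1$. Then
\[
R\text{ is regular}\iff P^n\text{ is free}\iff\m\dif{n+1}=\m^{n+1}.
\]
In particular, $\dm{K}(R)=1$ if $R$ is regular.
\end{theorem}

\begin{proof}
Apply Noether normalization by linear forms to $\gr_\m R$, after extending $\kk$. It gives $\dim_\kk\m^i/\m^{i+1}\ge\binom{i+d-1}{i}$. Equality holds for all $i$ if $R$ is regular, and fails for $i=1$ otherwise. With Lemma~\ref{LemFiber} and Proposition~\ref{PropRank}, we get
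\[
\lambda_R(R/\m\dif{n+1})=\frk_R(P^n)\le\tbinom{n+d}{d}\le\lambda_R(R/\m^{n+1})=\dim_\kk P^n/\m P^n,
\]
where the second inequality is an equality exactly when $R$ is regular. Each of the last two conditions in the theorem says that the ends of this chain agree, so each implies regularity. Conversely, if $R$ is regular, then $P^n$ is generated by as many elements as its rank, so it is free.
\end{proof}

\begin{corollary}[{\cite[Theorem~9.8]{BJNB}}]
Let $R$ have pseudocoefficient field $K$. If $\gr D=\bigoplus_n D^n/D^{n-1}$ is a finitely generated $R$-algebra, then $\dm{K}(R)$ is a limit and is rational.
\end{corollary}

\begin{proof}
The operators with image in $\m$ form a right ideal $\cJ\supseteq\m$ of $D$. Hence $\gr D/\gr\cJ$ is a finitely generated commutative graded $\kk$-algebra. Its part in degrees at most $n$ has the same dimension as $\Hom_R(P^n,R)/\Hom_R(P^n,\m)$. By the decomposition in the proof of Proposition~\ref{PropRank}, this dimension is $\lambda_R(R/\m\dif{n+1})$, which is $O(n^d)$. The claim follows from the rationality of Hilbert series.
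\end{proof}

\section{Positivity of the differential signature}\label{SecPos}

In this section we prove statements (iii-a)--(iii-e).

\subsection{$D$-simplicity}

\begin{theorem}[{\cite[Theorem~4.26]{BJNB}}]\label{ThmSimple}
If $R$ is reduced and $\dm{A}(R)>0$, then $R$ is a simple $D$-module.
\end{theorem}

\begin{proof}
Every proper $D$-submodule of $R$ is an ideal contained in $\m$. (In the graded case it is homogeneous, being stable under the operators that multiply each $R_j$ by $\binom ji$.) It therefore lies in $J=\bigcap_n\m\dif{n}$, and we must show that $J=0$.

Since $J+\m^n\subseteq\m\dif{n}$, positivity forces $\dim R/J=d$. Thus $J$ lies in a minimal prime $\p$. As $R$ is reduced, $J_\p=0$, so $\Ann J\not\subseteq\p$ and hence $\Ann J\not\subseteq J$.

On the other hand, $\Ann J$ is a $D$-submodule. Indeed, if $gf=0$, then in $P^n$ we have
\[g^{n+1}\tau(f)=(g-\tau(g))^{n+1}\tau(f)=0.\]
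So $g^{n+1}\delta(f)=0$ for every $\delta\in D^n$, and $g\delta(f)=0$ by reducedness. We conclude that $\Ann J=R$.
\end{proof}

\subsection{Prime characteristic}

Let $R$ be an $F$-finite local ring of characteristic $p$, let $A=\mathbb F_p$, and let $q=p^e$. Choose $\mu\ge1$ generators of $R$ as an $R^p$-algebra. They also generate $R$ over each $R^q$. The identity $(1\otimes f-f\otimes1)^q=1\otimes f^q-f^q\otimes1$ gives the usual inclusions
\begin{equation}\label{EqLevel}
D^{q-1}\subseteq\Hom_{R^q}(R,R)\subseteq D^{\mu q-1}.
\end{equation}
In particular, every operator is linear over any perfect subfield $K$, so $\dm{K}(R)=\dm{\mathbb F_p}(R)$.

If $R$ is $F$-pure, it is reduced and has an $R^q$-linear retraction onto each $R^q$. It is strongly $F$-regular if every $c\ne0$ is sent to $1$ by an $R^q$-linear map $R\to R^q$ for some $q$; it is then a domain.

\begin{theorem}[{\cite[Theorem~5.17]{BJNB}}]\label{ThmFreg}
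An $F$-finite $F$-pure local ring $R$ satisfies $\dm{\mathbb F_p}(R)>0$ if and only if it is strongly $F$-regular.
\end{theorem}

\begin{proof}
Suppose that the signature is positive, and let $c\neq0$. By Theorem~\ref{ThmSimple}, some operator sends $c$ to $1$. It is $R^q$-linear for large $q$, and we compose it with a retraction $R\to R^q$.

Conversely, let $R$ be strongly $F$-regular with fraction field $F$. Choose a basis $b_1,\dots,b_\rho\in R$ of $F$ over $F^p$. Here $\rho=p^d[\kk:\kk^p]$ by \cite[Proposition~2.3]{Kun}. Choose $c\ne0$ with $cR\subseteq\bigoplus_iR^pb_i$.

The $\rho^e$ products $b_{i_0}b_{i_1}^p\cdots b_{i_{e-1}}^{p^{e-1}}$ form a basis of $F$ over $F^q$. Let $G_e\subseteq R$ be the free $R^q$-module they span, and put $c_e=c^{1+p+\dots+p^{e-1}}$. Then $c_eR\subseteq G_e$ by induction, because
\[
c_{e+1}R=c_e^p\,cR\subseteq\textstyle\bigoplus_i(c_eR)^pb_i\subseteq\bigoplus_iG_e^p\,b_i=G_{e+1}.
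\]
In particular, $c^qR\subseteq G_e$.

Fix a power $q_0$ of $p$ and an $R^{q_0}$-linear map $\phi\colon R\to R^{q_0}$ with $\phi(c)=1$. Consider
\[
R\xrightarrow{\ c^q\ }G_e\cong(R^q)^{\oplus\rho^e}\longrightarrow(R^{qq_0})^{\oplus\rho^e},
\]
where the second map is $f^q\mapsto\phi(f)^q$ in each coordinate. The composite is $R^{qq_0}$-linear and sends the basis of $G_e$ to the standard basis, so it is surjective. By \eqref{EqLevel}, its components send $\m\dif{\mu qq_0}$ into $\m\cap R^{qq_0}$. Thus $R/\m\dif{\mu qq_0}$ has length at least $\rho^e$ over $R^{qq_0}$, and
\[
\lambda_R(R/\m\dif{\mu qq_0})\ge\frac{\rho^e}{[\kk:\kk^{qq_0}]}=\frac{q^d}{[\kk:\kk^{q_0}]}.
\]
Letting $q$ grow shows that the signature is positive.
\end{proof}

\subsection{Direct summands}

\begin{theorem}[{\cite[Theorem~6.15]{BJNB}}]\label{ThmSummand}
Let $(R,\m)\subseteq(S,\n)$ be an inclusion of local, or of graded, algebras with pseudocoefficient field $K$. If $S$ is regular and $R$ is a direct summand of $S$, then $\m\dif{n}\subseteq\n^n$ for all $n$, and $\dm{K}(R)>0$.
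\end{theorem}

\begin{proof}
Let $\pi\colon S\to R$ be an $R$-linear retraction. Take $f\in R\setminus\n^n$, homogeneous in the graded case. By Theorem~\ref{ThmReg}, $\delta(f)=1$ for an operator $\delta$ on $S$ of order less than $n$. Then $\pi\delta|_R$ is an operator on $R$ with the same properties, so $f\notin\m\dif{n}$.

Choose $f_1,\dots,f_d\in R$ algebraically independent over $K$. Realize $S_\n$ as the local ring of a closed point on an affine variety that has the $f_i$ among its coordinates. Let $C$ be the degree of this variety. If $g\in K[f_1,\dots,f_d]$ is nonzero of degree at most $t$, then its divisor has degree at most $Ct$ by B\'ezout's theorem. The multiplicity of this divisor at the point is the $\n$-adic order of $g$, and is at most its degree. Hence $g\notin\n^{Ct+1}$. It follows that
\[
[\kk:K]\,\lambda_R(R/\m\dif{Ct+1})\ge\tbinom{t+d}{d}\quad\text{for all }t.\qedhere
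\]
\end{proof}

\subsection{Characteristic zero}

The next proof is essentially that of Mallory \cite{Mal}, who builds on Hsiao \cite{Hsi}. It uses Miyaoka's theorem \cite[Corollary~8.6]{Miy}: if a smooth projective variety $X$ in characteristic zero is not uniruled, then $\Omega_X$ is nef on a general complete intersection curve of large degree.

\begin{theorem}[{\cite[Theorem~4.48]{BJNB}}]\label{ThmAinv}
Let $R$ be a standard graded Gorenstein algebra with an isolated singularity over a field $K$ of characteristic zero, with $d\ge2$. If $\dm{K}(R)>0$, then $a(R)<0$.
\end{theorem}

\begin{proof}
We may take $K$ algebraically closed. Then $R$ is a normal domain, and $X=\operatorname{Proj}R$ is smooth with $\omega_X=\cO_X(a(R))$. If $a(R)\ge0$, then $\omega_X$ has a nonzero section, so $X$ is not uniruled. The sheaf $\mathcal E$ associated to $\Omega_{R|K}$ is an extension of $\cO_X$ by $\Omega_X$. Hence each $\Sym^n\mathcal E$ is nef on Miyaoka's curves, and has no nonzero map to $\cO_X(-j)$ for $j>0$. The symbol of a nonzero operator of degree $-j$ would be such a map. Thus no operator lowers degrees, $\m\dif{n}=\m$ for all $n\geq1$, and $\dm{K}(R)=0$.
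\end{proof}

For the last statement we use two results.
\begin{itemize}
\item An $F$-finite reduced ring $R$ is strongly $F$-regular if, for some nonzerodivisor $c$, the ring $R_c$ is regular and an $R^q$-linear map $R\to R^q$ sends $c$ to $1$ \cite[Theorem~3.3]{HH}.
\item On a normal variety with finitely generated anticanonical algebra, the multiplier ideal reduces to the test ideal for $p\gg0$ \cite[Theorem~D]{CEMS}.
\end{itemize}
Multiplier ideals and log terminality are understood as in \cite{CEMS}.

\begin{theorem}[{\cite[Theorem~5.27]{BJNB}}]\label{ThmKLT}
Let $R$ be the local ring of a closed point on a normal variety over a field $K$ of characteristic zero. Suppose that $R$ has dense $F$-pure type and finitely generated anticanonical algebra. If $\dm{K}(R)>0$, then $R$ is log terminal.
\end{theorem}

\begin{proof}
Choose $c\ne0$ with $R_c$ smooth. By Theorem~\ref{ThmSimple}, there is an operator $\delta$ with $\delta(c)=1$. Spread out $c$, $\delta$, and the smoothness of $R_c$ over a finitely generated $\mathbb Z$-algebra. In each $F$-pure closed fiber, $\delta$ is linear over $q$th powers for large $q$. Composing it with a retraction shows that this fiber is strongly $F$-regular. So the test ideal is trivial in a dense set of fibers, and the multiplier ideal of $R$ is trivial.
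\end{proof}

\section{Differential signature of invariant rings and quadrics}

In this section we prove Theorem~\ref{B}. All rings are graded. Differential operators commute with field extension, so we assume that $K$ is algebraically closed. Since $\m\dif{n}$ is homogeneous, the equality $\m\dif{n}=R_{\ge n}$ follows from two statements.
\begin{itemize}
\item[(a)] Every nonzero $f\in R_j$ is sent to $1$ by an operator of order at most $j$.
\item[(b)] Every nonzero homogeneous operator of degree $-j$ has order at least $j$.
\end{itemize}
When they hold,
\begin{equation}\label{EqDegree}
\dm{K}(R)=\lim_{n\to\infty}\frac{\dim_KR_{<n}}{n^d/d!},
\end{equation}
which equals $e(R)/2^d$ if $R$ is generated in degree two. For a graded direct summand of a standard graded polynomial ring, (a) follows from Theorem~\ref{ThmSummand}. The real task is (b).

\subsection{Order and degree}

\begin{setup}\label{SetupC}
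Let $S=K[y_1,\dots,y_s]$ be the standard graded coordinate ring of a vector space $W$. Let $R\subseteq S$ be a subalgebra of dimension $d$, generated by finitely many forms $f_i$. For $y\in W$, let $C_y\subseteq W^*$ be the span of the $df_i(y)$. In characteristic zero, $\dim C_y=d$ on a dense open cone $U\subseteq W$, and $\dim C_y<d$ elsewhere. The spaces $C_y$ form a vector bundle $\cC$ on $U$.
\end{setup}

\begin{proposition}\label{PropOrder}
In Setup~\ref{SetupC}, let $K$ have characteristic zero. Suppose that, for general $y_0\in U$ and general $\eta\in C_{y_0}$, there is a linear subspace $L\subseteq W$ through $y_0$ such that
\begin{enumerate}
\item $L\setminus U$ has codimension at least two in $L$, and
\item $\eta\in C_y$ for general $y\in L$.
\end{enumerate}
Then $R$ satisfies \textup{(b)}.
\end{proposition}

\begin{proof}
Let $\sigma$ be the symbol of an operator of degree $-j$ and order exactly $n$. The surjection $\Omega_{R|K}\otimes_R\cO_U\to\cC$ is generically bijective, since both sides have rank $d$. Its $n$th symmetric power therefore has torsion kernel, so $\sigma$ descends to a nonzero linear form on $\Sym^n\cC$. In characteristic zero, $n$th powers span the symmetric power. Hence
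\[F(y,\eta)=\sigma(\eta^n)(y),\qquad y\in U,\ \eta\in C_y,\]
is a nonzero regular function on the total space of $\cC$.

If $f_i$ has degree $e_i$, then $df_i(ty)=t^{e_i-1}df_i(y)$, while $\sigma(df_{i_1}\cdots df_{i_n})$ has degree $e_{i_1}+\dots+e_{i_n}-j$. Therefore
\[F(ty,\eta)=t^{n-j}F(y,\eta).\]
Choose $y_0$, $\eta$, and $L$ as in the hypothesis, with $F(y_0,\eta)\neq0$. The condition $\eta\in C_y$ is closed on $U$, so it holds on all of $L\cap U$. By (1), the regular function $F(-,\eta)$ on $L\cap U$ extends to a polynomial on $L$. This polynomial is nonzero and homogeneous of degree $n-j$, so $n\ge j$.
\end{proof}

\subsection{Finite groups and toric rings}

\begin{theorem}[{\cite[Theorem~7.1]{BJNB}}]\label{ThmFinite}
Let $G\subseteq\mathrm{GL}(W)$ be finite of order invertible in $K$, with no nontrivial element fixing a hyperplane pointwise. Then $R=S^G$ satisfies \textup{(a)} and \textup{(b)}, and $\dm{K}(R)=1/|G|$.
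\end{theorem}

\begin{proof}
Averaging makes $R$ a direct summand, which gives (a). The quotient map is \'etale on the locus $U$ where $G$ acts freely, and $W\setminus U$ has codimension at least two. So, in any characteristic, the symbol $\sigma$ of an operator of degree $-j$ and order exactly $n$ gives a nonzero linear form on $\Sym^n\Omega_U$. Its values on the products $dy_{i_1}\cdots dy_{i_n}$ extend to polynomials of degree $n-j$, not all zero. This proves (b). Since $S$ has rank $|G|$ over $R$, the limit \eqref{EqDegree} is $1/|G|$.
\end{proof}

Let $\Gamma\subseteq\mathbb R^d$ be a pointed rational polyhedral cone of dimension $d$. Let $\ell=(\ell_1,\dots,\ell_s)$ list the primitive integral linear forms that define its facets and are nonnegative on $\Gamma$. The monomials $y^{\ell(\nu)}$, for $\nu\in\Gamma\cap\mathbb Z^d$, span a copy $R\subseteq S$ of the toric ring of $\Gamma$.

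\begin{theorem}[{\cite[Theorem~7.4]{BJNB}}]\label{ThmToric}
In characteristic zero, $R$ satisfies \textup{(a)} and \textup{(b)}, and
\[\dm{K}(R)=d!\,\operatorname{vol}\big(\Gamma\cap\{\ell_1+\dots+\ell_s\le1\}\big).\]
\end{theorem}

\begin{proof}
The remaining monomials span an $R$-module complement to $R$, so (a) holds.

If no coordinate of $y$ vanishes, logarithmic differentiation gives
\[C_y=\{\eta\mid(y_i\eta_i)_i\in\ell(K^d)\},\]
and $y\in U$. We claim that $y\in U$ also if just one coordinate vanishes, say $y_1$. Choose lattice points $\nu_1,\dots,\nu_d$ of $\Gamma$ with $\ell_1(\nu_1)=1$ and with $\nu_2,\dots,\nu_d$ linearly independent in $\ker\ell_1$. At $y$, the differential of $y^{\ell(\nu_1)}$ is a nonzero multiple of $dy_1$. Those of the other $d-1$ monomials are independent and do not involve $dy_1$. This proves the claim.

For general $(y_0,\eta)$, no coordinate of $y_0$ or $\eta$ vanishes. Take
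\[L=\{(\ell_i(z)/\eta_i)_i\mid z\in K^d\}.\]
It contains $y_0$, and $\eta\in C_y$ for general $y\in L$. No two $\ell_i$ are proportional, so the points of $L$ with two vanishing coordinates have codimension at least two. Proposition~\ref{PropOrder} gives (b). Counting lattice points in \eqref{EqDegree} gives the volume.
\end{proof}

\subsection{Determinantal rings}

Let $r\ge1$. We consider the following subrings of polynomial rings, where $Y$ and $Z$ are matrices of variables with $r$ rows.
\begin{itemize}
\item \emph{Generic:} $R=K[Y^{T}Z]$, where $Y$ and $Z$ have $m_1>r$ and $m_2>r$ columns. Here $d=r(m_1+m_2-r)$.
\item \emph{Symmetric:} $R=K[Y^{T}Y]$, where $Y$ has $m>r$ columns. Here $d=rm-\binom r2$, and we set $\epsilon=1$.
\item \emph{Pfaffian:} $R=K[Y^{T}JY]$, where $r$ is even, $J$ is the standard symplectic matrix, and $Y$ has $m\ge r+2$ columns. Here $d=rm-\binom{r+1}2$, and we set $\epsilon=-1$.
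\end{itemize}
These are the coordinate rings of the generic, symmetric, and alternating matrices of rank at most $r$. By the first fundamental theorems of invariant theory \cite{Wey}, they are the invariant rings of $\mathrm{GL}_r$, $\mathrm{O}_r$, and $\mathrm{Sp}_r$. Hence they are direct summands in characteristic zero.

\begin{theorem}[{\cite[Theorems~7.8, 7.10, and 7.11]{BJNB}}]\label{ThmDet}
In characteristic zero, these rings satisfy \textup{(a)} and \textup{(b)}, and $\dm{K}(R)=e(R)/2^d$.
\end{theorem}

\begin{proof}
Only (b) needs proof. Identify $W^*$ with $W$ by the trace pairing, twisted by $J$ in the Pfaffian case. Differentiating the generators gives
\[
C_{(Y,Z)}=\{(Z\xi^{T},\,Y\xi)\mid\xi\in K^{m_1\times m_2}\},\qquad
C_Y=\{Y\xi\mid\xi^{T}=\epsilon\xi\}.
\]
Call a point of $W$ \emph{full} if its matrices have rank $r$. At a full point,
\begin{equation}\label{EqC}
C_{(Y,Z)}=\{(P,Q)\mid PY^{T}=ZQ^{T}\},\qquad C_Y=\{P\mid PY^{T}=\epsilon YP^{T}\}.
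\end{equation}
To see this, change the basis of the columns so that $Y$ and $Z$ become $(I_r\ 0)$. Both descriptions then say that the initial $r\times r$ blocks of $P$ and $Q$ are transposes of each other, or that the initial block of $P$ is $\epsilon$ times its transpose. In particular, $\dim C_y$ is constant on full points, so they all lie in $U$. The equations \eqref{EqC} are symmetric in the point and the covector. Hence
\begin{equation}\label{EqDual}
\eta\in C_y\iff y\in C_\eta\qquad\text{for full }y\text{ and }\eta.
\end{equation}

We claim that, for full $y$, the points of $C_y$ that are not full have codimension at least two. For a nonzero row vector $v\in K^r$ we have $vY\neq0$. So $vY\xi=0$ imposes $m$ independent linear conditions on a symmetric $\xi$, and $m-1$ on an alternating one. As $v$ moves in $\mathbb P^{r-1}$, the rank of $Y\xi$ drops in codimension at least $m-r+1$, respectively $m-r$. In the generic case the same count gives $m_2-r+1$ for $Y\xi$ and $m_1-r+1$ for $Z\xi^T$. All these numbers are at least two. Since $\xi$ parametrizes $C_y$ linearly, the claim follows.

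For general $(y_0,\eta)$, both points are therefore full. By \eqref{EqDual} and the claim, $L=C_\eta$ satisfies the hypotheses of Proposition~\ref{PropOrder}.
\end{proof}

\begin{remark}
The closed formulas of \cite{BJNB} result from inserting the classical multiplicities \cite{HT,Con}. In the generic case,
\[
\dm{K}(R)=\frac{1}{2^{r(m_1+m_2-r)}}\det\left[\binom{m_1+m_2-i-j}{m_1-i}\right]_{i,j=1,\dots,r}.
\]
The statement of \cite[Theorem~7.8]{BJNB} also allows $r=\min(m_1,m_2)$. That case has to be excluded, since $R$ is then a polynomial ring and has signature~$1$.
\end{remark}

\subsection{Quadrics}

The second-order operators below appear in \cite[Lemma~7.13]{BJNB}, and are known from the minimal representation of the orthogonal Lie algebra \cite{LSS}. Euler's identity will spare us any computation of their products.

\begin{theorem}[{\cite[Theorem~7.17]{BJNB}}]\label{ThmQuadric}
Let $K$ have characteristic zero, let $Q=x_0^2+\dots+x_d^2$ with $d\ge2$, and let $R=K[x_0,\dots,x_d]/(Q)$. With the variables in degree two, $R$ satisfies \textup{(a)} and \textup{(b)}, and $\dm{K}(R)=1/2^{d-1}$.
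\end{theorem}

\begin{proof}
In the proof we use the ordinary degree, so that the bounds in (a) and (b) become $2j$.

(a) Put $E=\sum x_i\partial_i$, $\nabla^2=\sum\partial_i^2$, and
\[\delta_i=(2E+d-1)\partial_i-x_i\nabla^2.\]
If $g$ is a form of degree $m$, both terms of $\delta_i(Qg)$ are congruent to $(4m+2d+2)x_ig$ modulo $Q$, and they cancel. So $\delta_i$ acts on $R$, with order at most $2$ and degree $-1$. For a form $f\in R$ of degree $j\ge1$, Euler's identity gives
\[\textstyle\sum_i x_i\,\delta_i(f)=j(2j+d-3)f.\]
The scalar is nonzero, so $f\ne0$ implies that some $\delta_i(f)\neq0$. By induction, a product of $j$ of the $\delta_i$ sends $f$ to a nonzero constant.

(b) Let $\sigma$ be the symbol of an operator of degree $-j$ and order exactly $n$. Let $X$ be the irreducible cone $Q=0$. The function
\[F(x,\xi)=\sigma\big((\textstyle\sum_i\xi_i\,dx_i)^n\big)(x)\]
on $X\times K^{d+1}$ is a nonzero polynomial, homogeneous of degree $n-j$ in $x$ and of degree $n$ in $\xi$. Since $\sum x_i\,dx_i=0$, we have $F(x,\xi+tx)=F(x,\xi)$ for all $t$.

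Choose $(x,\xi)$ with $F(x,\xi)\ne0$ and $x\cdot\xi\ne0$. Adding a multiple of $x$ to $\xi$, we may assume that $Q(\xi)=0$. The orthogonal complement of $x$ and $\xi$ is nondegenerate of dimension $d-1\ge1$, so it contains a vector $w$ with $Q(w)=-2\,x\cdot\xi$. Then the conic
\[c(t)=\xi+tw+t^2x\]
lies on $X$. The polynomial $F(c(t),\xi)$ has degree $2(n-j)$, with leading coefficient $F(x,\xi)$. It is divisible by $t^n$, because
\[F(c(t),\xi)=F\big(c(t),\,\xi-c(t)\big)=(-t)^nF\big(c(t),\,w+tx\big).\]
Hence $n\le2(n-j)$, that is, $n\ge2j$.

Finally, $e(R)=2$, so \eqref{EqDegree} gives $\dm{K}(R)=2/2^d$.
\end{proof}

\end{document}
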